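\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{sublemma}{}[theorem]

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\newcommand{\cM}{\mathcal M}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=4pt}
\title[Unavoidable flats in minor-closed classes]{Unavoidable flats in minor-closed classes of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
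We characterize the minor-closed classes of matroids in which, for every $n$, each simple member of sufficiently large rank has a rank-$n$ flat that is free or a finite projective or affine geometry. They are the classes in which, for some $t$ and $\ell$, every simple rank-$t$ member has a line with at most $\ell$ points. In particular, the uniform matroid excluded in a recent theorem of Ge can be replaced by any gammoid. We also find such flats, without excluding any minor, in simple matroids of large rank whose size is at most exponential in the rank.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Call a flat $F$ of a matroid $M$ \emph{homogeneous} if $M|F$ is free or is isomorphic to a projective or affine geometry over a finite field. Geelen, Kroeker, and Nelson~\cite[Main Theorem]{GKN} showed that large homogeneous flats cannot be avoided over a fixed finite field.

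\begin{theorem}\label{thm:GKN}
Let $q$ be a prime power and let $n\ge1$. There is an integer $N_{\ref{thm:GKN}}(q,n)$ such that, if $M$ is a simple $\GF(q)$-representable matroid with $r(M)\ge N_{\ref{thm:GKN}}(q,n)$, then some rank-$n$ flat of $M$ is free or is a projective or affine geometry over a subfield of $\GF(q)$.
\end{theorem}

The case of prime $q$ is due to Geelen and Kroeker~\cite{GKprime}. Ge~\cite[Theorem~1.3]{Ge} recently removed the assumption of representability.

\begin{theorem}\label{thm:Ge}
Let $1\le a\le b$ and $n\ge1$. If a simple matroid has no $U_{a,b}$-minor and has sufficiently large rank, then it has a homogeneous flat of rank $n$.
\end{theorem}

Both theorems are steps toward the following conjecture of Geelen, recorded in~\cite[Conjecture~1.2]{Ge}.

\begin{conjecture}\label{conj:wild}
Let $\ell,n\ge2$. If every line of a simple matroid has at most $\ell$ points, and its rank is sufficiently large, then it has a homogeneous flat of rank $n$.
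\end{conjecture}

Say that a class of matroids \emph{has unavoidable flats} if, for each $n\ge1$, all of its simple members of sufficiently large rank have a homogeneous flat of rank $n$. Excluding a uniform minor is not necessary for this. The complex-representable matroids include all uniform matroids, yet large free flats are unavoidable among them; see~\cite{GKcomplex}. Our main result gives the exact condition for minor-closed classes. It is a weak form of the Sylvester--Gallai property.

\begin{theorem}\label{thm:classes}
The following are equivalent for a minor-closed class $\cM$ of matroids.
\begin{enumerate}
\item $\cM$ has unavoidable flats.
\item There are integers $t,\ell\ge2$ such that every simple rank-$t$ matroid in $\cM$ has a line with at most $\ell$ points.
\end{enumerate}
\end{theorem}

We verify (ii) for two families of classes. Recall that a \emph{gammoid} is a minor of a transversal matroid.

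\begin{corollary}\label{cor:examples}
Each of the following classes has unavoidable flats.
\begin{enumerate}
\item The matroids with no $N$-minor, where $N$ is a fixed gammoid.
\item The $K$-representable matroids, where $K$ is a fixed field that is finitely generated or is a Laurent series field $\GF(q)(\!(x)\!)$.
\end{enumerate}
\end{corollary}

Uniform matroids are transversal, so part (i) contains Theorem~\ref{thm:Ge}. Part (ii) extends Theorem~\ref{thm:GKN} to fields such as $\GF(q)(x)$. When $N$ is not uniform, or $K$ is infinite, these classes contain every uniform matroid, and Theorem~\ref{thm:Ge} does not apply to them.

Theorem~\ref{thm:classes} comes from a statement about all matroids. A \emph{section} of $M$ is a matroid obtained by restricting to a flat, contracting a flat, and simplifying. A matroid is \emph{$\ell$-rich} if it is simple and each of its lines has more than $\ell$ points.

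\begin{theorem}\label{thm:all}
For all integers $n\ge1$ and $\ell\ge2$, there is an integer $c_{\ref{thm:all}}(n,\ell)$ with the following property. If $t\ge2$ and $M$ is a simple matroid with $r(M)\ge c_{\ref{thm:all}}(n,\ell)\,t$, then either
\begin{enumerate}
\item $M$ has a rank-$n$ flat that is free or is a projective or affine geometry over a field of order less than $\ell$, or
\item $M$ has an $\ell$-rich section of rank $t$.
\end{enumerate}
\end{theorem}

The linear dependence on $t$ also lets us replace excluded minors by a bound on size. Let $\tau_a(M)$ be the least number of sets of rank at most $a$ that cover $E(M)$. Thus $\tau_1(M)=|E(M)|$ when $M$ is simple.

\begin{theorem}\label{thm:cover}
For all integers $a,c,n\ge1$, there is an integer $R_{\ref{thm:cover}}(a,c,n)$ such that every simple matroid $M$ with $r(M)\ge R_{\ref{thm:cover}}(a,c,n)$ and $\tau_a(M)\le c^{r(M)}$ has a homogeneous flat of rank $n$.
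\end{theorem}

A matroid $M$ with no $U_{a+1,b}$-minor and $r(M)>a$ satisfies $\tau_a(M)\le\binom{b-1}{a}^{r(M)-a}$; see~\cite[Section~2]{N15}. So Theorem~\ref{thm:cover} is a second generalization of Theorem~\ref{thm:Ge}. Its conclusion fails for some rank-$r$ matroids with $2^{O(r\log r)}$ elements (Lemma~\ref{lem:random}).

We do not settle Conjecture~\ref{conj:wild}. Our results show that a sequence of counterexamples of growing rank must have superexponential size and must eventually contain each gammoid as a minor.

Ge's proof uses theorems of Geelen and Nelson~\cite{GN17} and Nelson~\cite{N15} that require an excluded uniform minor. We use an elementary argument instead, and invoke Theorem~\ref{thm:GKN} only at the last step. The central step is Lemma~\ref{lem:key}, in which a shortest line of a contraction produces a modular hyperplane. Lifting a short line from a contraction is an idea of Kelly~\cite{Kelly}. Geelen and Kroeker~\cite{GKprime} developed it over prime fields, where they contract repeatedly to increase the minimum size of a flat, and our induction on $\ell$ is in the same spirit. They also showed~\cite[Theorem~3.1]{GKcomplex} that two-point lines force free flats in any minor-closed class, which is the case $\ell=2$ of the implication from (ii) to (i) in Theorem~\ref{thm:classes}.

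Section~\ref{sec:prelim} collects basic facts about sections, and Section~\ref{sec:short} contains the two main lemmas. Theorems~\ref{thm:classes}, \ref{thm:all}, and~\ref{thm:cover} are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:consequences} we prove Corollary~\ref{cor:examples}, give further consequences, and describe what remains open.

\section{Preliminaries}\label{sec:prelim}

Matroids are finite, classes are closed under isomorphism, and undefined terms are as in Oxley~\cite{Oxley}. For flats $X\subseteq Y$ of $M$, write
\[
M[X,Y]=\si\bigl((M|Y)/X\bigr).
\]
These are the sections of $M$. The flats of $M[X,Y]$ correspond to the flats of $M$ between $X$ and $Y$. In particular, a section of a section is a section, up to isomorphism.

The following standard fact moves flats from a section back to $M$. For free sections it is~\cite[Lemma~4]{NN}.

\begin{proposition}\label{prop:lift}
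If a simple matroid $M$ has a section $N$ of rank $k$, then $M$ has a rank-$k$ flat $F$ such that $M|F$ is isomorphic to a restriction of $N$.
\end{proposition}
\begin{proof}
Let $N=M[X,Y]$, and let $F$ be the closure in $M$ of a basis of $(M|Y)/X$. Then $F\subseteq Y$, $r(F)=k$, and $F$ is skew to $X$. Hence $F\cap X=\emptyset$ and $M|F=(M/X)|F$. This matroid is simple, so it is a restriction of a simplification of $(M|Y)/X$.
\end{proof}

Applying this with $k=2$ shows that \emph{every section of an $\ell$-rich matroid is $\ell$-rich}. We use this without further comment.

We recognize projective geometries by the Veblen--Young Theorem; see~\cite[Theorem~6.1.1]{Oxley}.

\begin{theorem}\label{thm:VY}
Let $M$ be a $2$-rich matroid of rank $m\ge4$ in which any two coplanar lines meet. Then $M\cong\PG(m-1,q)$ for some prime power $q$.
\end{theorem}

For integers $q\ge2$ and $m\ge0$, let $[m]_q=1+q+\dots+q^{m-1}$. The next lemma is a familiar count.

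\begin{lemma}\label{lem:growth}
Let $q\ge2$ be an integer, and let $M$ be a $q$-rich matroid of rank $m$.
\begin{enumerate}
\item If $F$ is a flat and $e\notin F$, then $|\cl(F\cup\{e\})|\ge q|F|+1$.
\item If $|E(M)|=[m]_q$, then every line has exactly $q+1$ points. If also $m\ge4$, then $q$ is a prime power and $M\cong\PG(m-1,q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The lines joining $e$ to the elements of $F$ are distinct and meet only in $e$. Each has at least $q$ other points, which gives (i).

Now let $|E(M)|=[m]_q$. Applying (i) along a maximal chain of flats shows that every rank-$k$ flat has exactly $[k]_q$ points. So lines have $q+1$ points, and each point of a plane lies on exactly $q+1$ lines of that plane. If $L$ is a line of the plane and $e$ is a point of the plane outside $L$, then these $q+1$ lines through $e$ are the ones joining $e$ to $L$. Thus coplanar lines meet, and Theorem~\ref{thm:VY} gives (ii).
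\end{proof}

\section{Free flats and projective geometries from short lines}\label{sec:short}

Both main lemmas begin with a shortest possible line in a contraction. Note that every simple matroid is $1$-rich.

\begin{lemma}\label{lem:pencil}
Let $q\ge1$, let $M$ be $q$-rich, and let $X\subseteq Y$ be flats with $M[X,Y]\cong U_{2,q+1}$. Let $H_0,\dots,H_q$ be the flats strictly between $X$ and $Y$. If $u\in H_i-X$ and $v\in H_j-X$ with $i\ne j$, then the line $\cl(\{u,v\})$ consists of exactly one element from each of $H_0-X,\dots,H_q-X$.
\end{lemma}
\begin{proof}
The sets $H_k-X$ partition $Y-X$. The line lies in $Y$ but in no $H_k$, so it meets each $H_k$ at most once. It meets $H_i$ in $u$, and therefore misses $X$. Since it has at least $q+1$ points, it meets every $H_k-X$.
\end{proof}

\subsection{Two-point lines}

A qualitative form of the next lemma follows from~\cite{GKcomplex}. For Theorem~\ref{thm:cover} we need a bound that is linear in $t$.

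\begin{lemma}\label{lem:two}
Let $n\ge1$ and $t\ge2$. Every simple matroid $M$ with $r(M)\ge(2^n-1)t$ has a free flat of rank $n$ or a $2$-rich section of rank $t$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Assume the result for $n$, and put $R=(2^n-1)t$. Let $M$ be simple with $r(M)\ge2R+t=(2^{n+1}-1)t$, and suppose that $M$ has no $2$-rich section of rank $t$. Then every section of $M$ of rank at least $R$ has a free flat of rank $n$.

Let $X$ be a flat of rank $r(M)-t$. The section $M[X,E(M)]$ has a two-point line, so there is a flat $Y$ with $M[X,Y]\cong U_{2,2}$. Note that $r(Y)\ge2R$. Let $H_0,H_1$ be the flats strictly between $X$ and $Y$, and let $A=H_0-X$. Then $Y$ is the disjoint union of $A$ and $H_1$. Fix $b\in A$ and $z\in H_1-X$. By Lemma~\ref{lem:pencil},
\begin{equation}\label{eq:ordinary}
\{a,z\}\text{ is a flat of $M$ for every }a\in A.
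\end{equation}
Choose a maximal flat $G$ such that $z\in G\subseteq Y$ and $G\cap A=\{b\}$. It exists because $\{b,z\}$ is such a flat.

Suppose first that $r(G)>R$. The set $G-\{b\}=G\cap H_1$ is a flat, so $b$ is a coloop of $M|G$. The matroid $M|(G-\{b\})$ has rank at least $R$, and hence has a free flat $I$ of rank $n$. Then $I\cup\{b\}$ is a free flat of $M$ of rank $n+1$.

Now suppose that $g=r(G)\le R$, so that $M[G,Y]$ has rank at least $R$. By the maximality of $G$, every parallel class of $(M|Y)/G$ meets $A$. We may therefore choose the ground set of $M[G,Y]$ inside $A$. Let $I\subseteq A$ be a free flat of rank $n$ in this section. Then $I\cup\{z\}$ is independent in $M$, and
\[
r(G\cup I)=g+n,\qquad \cl(G\cup I)=\bigcup_{a\in I}\cl(G\cup\{a\}).
\]
Let $P=\cl(I\cup\{z\})$. As $P\subseteq\cl(G\cup I)$, the flat $P$ is the union of the flats $P\cap\cl(G\cup\{a\})$ for $a\in I$. By submodularity, each of these has rank at most
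\[
(n+1)+(g+1)-(g+n)=2.
\]
It contains $a$ and $z$, so it equals $\{a,z\}$ by~\eqref{eq:ordinary}. Thus $P=I\cup\{z\}$ is a free flat of rank $n+1$.
\end{proof}

\subsection{Longer lines}

When all lines have at least three points, we build a projective geometry one rank at a time.

\begin{lemma}\label{lem:modular}
Let $q,m\ge2$, and let $N$ be a $q$-rich matroid of rank $m+1$. If $N$ has a hyperplane $H$ with $|H|=[m]_q$ that meets every line, then $|E(N)|=[m+1]_q$.
\end{lemma}
\begin{proof}
Fix $z\notin H$. Exactly $[m]_q$ lines pass through $z$, one for each point of $H$. Since $[m+1]_q=1+q[m]_q$, it suffices to show that each such line $L$ has at most $q+1$ points.

Let $p$ be the point of $L\cap H$, and let $L'$ be a line of $N|H$ through $p$. By Lemma~\ref{lem:growth}, $|L'|=q+1$. The plane $P=\cl(L\cup L')$ meets $H$ in $L'$. Choose $p'\in L'-\{p\}$, and let $y$ be a third point on the line $\cl(\{z,p'\})$. Then $y\in P-(L\cup L')$. Every line of $P$ through $y$ meets $H$, and so meets $L'$. Hence there are at most $q+1$ such lines. Distinct points of $L$ lie on distinct lines through $y$, so $|L|\le q+1$.
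\end{proof}

\begin{lemma}\label{lem:key}
Let $q,m,t\ge2$ be integers. Every $q$-rich matroid $M$ with $r(M)\ge(m-1)t$ has a rank-$m$ section with exactly $[m]_q$ points or a $(q+1)$-rich section of rank $t$.
\end{lemma}
\begin{proof}
Suppose that $M$ has no $(q+1)$-rich section of rank $t$; the same is then true of every section of $M$. Let $X$ be a flat of rank $r(M)-t$. The section $M[X,E(M)]$ is $q$-rich but not $(q+1)$-rich, so there is a flat $Y$ with $M[X,Y]\cong U_{2,q+1}$. This proves the case $m=2$.

Assume the result for some $m\ge2$, and let $r(M)\ge mt$. Let $H_0,\dots,H_q$ be the flats strictly between $X$ and $Y$, and fix $b\in H_0-X$ and $z\in H_1-X$. The section $M[\{b\},H_0]$ has rank $r(X)\ge(m-1)t$. By induction, there are flats $W$ and $T$ with
\[
b\in W\subseteq T\subseteq H_0
\]
such that $M[W,T]$ has rank $m$ and exactly $[m]_q$ points. Let $Z=\cl(T\cup\{z\})$ and $N=M[W,Z]$. Since $z\notin H_0$, we have $Z\cap H_0=T$. The matroid $N$ is $q$-rich of rank $m+1$, and the points of $M[W,T]$ form a hyperplane $H$ of $N$.

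\begin{sublemma}\label{claim:meets}
Every line of $N$ meets $H$.
\end{sublemma}

Take two distinct points of $N$ outside $H$, represented by elements $u,v\in Z-T$. Then $u,v\in Y-H_0$, say $v\in H_j-X$ with $j\ne0$. We may assume that $u\notin H_j$. Indeed, if $u\in H_j$, choose $i\notin\{0,j\}$, which is possible because $q\ge2$. By Lemma~\ref{lem:pencil}, the line $\cl(\{b,u\})$ contains an element $u'\in H_i-X$. As $b\in W$, the elements $u$ and $u'$ represent the same point of $N$, and we replace $u$ by $u'$.

By Lemma~\ref{lem:pencil} again, the line $\cl(\{u,v\})$ contains an element $w\in H_0-X$. Then $w\in Z\cap H_0=T$. If $w\in W$, then $v\in\cl(\{u,w\})\subseteq\cl(W\cup\{u\})$, contrary to the choice of $u$ and $v$. So $w$ represents a point of $H$ on the line of $N$ through the two given points. This proves~\ref{claim:meets}.

Lemma~\ref{lem:modular} now shows that $N$ has exactly $[m+1]_q$ points, completing the induction.
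\end{proof}

\section{The proofs of the main theorems}\label{sec:proofs}

We first combine the two main lemmas into a version of Theorem~\ref{thm:all} for sections, with an explicit bound.

\begin{theorem}\label{thm:sections}
Let $n\ge1$, $m\ge4$, and $\ell,t\ge2$. Every simple matroid $M$ with
\[
r(M)\ge2^n(m-1)^{\ell-2}\,t
\]
has a section that is isomorphic to $U_{n,n}$, is isomorphic to $\PG(m-1,q)$ for some prime power $q<\ell$, or is $\ell$-rich of rank $t$.
\end{theorem}
\begin{proof}
Suppose that neither of the first two outcomes occurs. We show, for $q=2,\dots,\ell$ in turn, that $M$ has a $q$-rich section $N_q$ of rank $(m-1)^{\ell-q}t$. Lemma~\ref{lem:two} gives $N_2$. Let $2\le q<\ell$. By Lemma~\ref{lem:growth}(ii), no rank-$m$ section of $N_q$ has exactly $[m]_q$ points. Hence Lemma~\ref{lem:key}, applied to $N_q$, gives $N_{q+1}$. The section $N_\ell$ is the third outcome.
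\end{proof}

For $n\ge1$ and $\ell\ge2$, define
\[
m(n,\ell)=\max\bigl(\{4\}\cup\{N_{\ref{thm:GKN}}(q,n):q<\ell\text{ is a prime power}\}\bigr).
\]

\begin{lemma}\label{lem:descend}
Let $m=m(n,\ell)$. If a simple matroid $M$ has a section isomorphic to $U_{n,n}$, or to $\PG(m-1,q)$ with $q<\ell$, then outcome \textup{(i)} of Theorem~\ref{thm:all} holds.
\end{lemma}
\begin{proof}
In the first case, Proposition~\ref{prop:lift} gives a free flat of rank $n$. In the second, it gives a rank-$m$ flat $F$ such that $M|F$ is $\GF(q)$-representable. Apply Theorem~\ref{thm:GKN} to $M|F$, whose flats are flats of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $c_{\ref{thm:all}}(n,\ell)=2^n(m(n,\ell)-1)^{\ell-2}$, and apply Theorem~\ref{thm:sections} and Lemma~\ref{lem:descend}.
\end{proof}

The necessity of the condition in Theorem~\ref{thm:classes} rests on a random construction.

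\begin{lemma}\label{lem:random}
Let $d\ge3$, and let $q$ be a prime power with $(q+2)q^{2d}<2^q$. Then $\PG(d-1,q)$ has a rank-$d$ restriction with no homogeneous plane.
\end{lemma}
\begin{proof}
Choose a set $S$ of points uniformly at random. A given line has fewer than two points in $S$, or fewer than two points outside $S$, with probability at most $(q+2)2^{-q}$. There are fewer than $q^{2d}$ lines. So we can choose $S$ to meet every line in at least $2$ and at most $q-1$ points. This set is spanning.

In a plane of the restriction to $S$, each point lies on exactly $q+1$ lines, and each line has at most $q-1$ points. In a homogeneous plane whose points lie on $q+1$ lines, every line has at least $q$ points. Hence no plane of the restriction is homogeneous.
\end{proof}

The hypothesis holds for a suitable $q=O(d\log d)$, which gives the examples of size $2^{O(d\log d)}$ mentioned in the introduction.

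\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Sections are minors. So if (ii) holds, then no member of $\cM$ has an $\ell$-rich section of rank $t$, and Theorem~\ref{thm:all} gives (i).

Conversely, assume (i). Choose $d\ge3$ so that every simple member of $\cM$ of rank $d$ has a homogeneous plane. By Lemma~\ref{lem:random}, there is an integer $\ell\ge2$ such that $\PG(d-1,q)\notin\cM$ for all prime powers $q\ge\ell$. Now choose $t\ge d+1$ so that every simple rank-$t$ matroid $M\in\cM$ has a homogeneous flat $F$ of rank $d+1$. Both $\PG(d,q)$ and $\AG(d,q)$ have a $\PG(d-1,q)$-minor. Hence $M|F$ is free or is a geometry over a field of order less than $\ell$. In either case, the lines of $M$ contained in $F$ have at most $\ell$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Put $\lambda=2c^{2^{n+1}}$ and $\ell=2\lambda$. Let $M$ be simple of rank $k$ with $\tau_a(M)\le c^k$, where $k$ is large in terms of $a,c,n$. Let $t=\lfloor k/2^n\rfloor$ and $s=t-a$, so that $s\ge k/2^{n+1}$. By Lemma~\ref{lem:two}, we may assume that $M$ has a $2$-rich section $M_1$ of rank $t$. Taking a section does not increase $\tau_a$, so $\tau_a(M_1)\le c^k$.

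Let $F$ be a rank-$a$ flat of $M_1$ with as many elements as possible. Then $|E(M_1)|\le c^k|F|$. By Lemma~\ref{lem:growth}(i), each parallel class of $M_1/F$ has more than $|F|$ elements. So $M_2=\si(M_1/F)$ is a $2$-rich matroid of rank $s$ with
\[
|E(M_2)|\le c^k\le(\lambda/2)^s.
\]
Choose a nonempty flat $Y$ of $M_2$ minimizing $|Y|\lambda^{-r(Y)}$, and let $M_3=M_2|Y$. Comparison with $E(M_2)$ gives $\lambda^{-r(Y)}\le2^{-s}$. Thus $r(M_3)\ge s/\log_2\lambda$, which tends to infinity with $k$.

\begin{sublemma}\label{claim:short}
Every rank-$2$ section of $M_3$ has fewer than $\ell$ points.
\end{sublemma}

Let $M_3[X,Z]$ have rank two, and let $J$ be a basis of $M_3/Z$. Since $J$ is skew to $Z$, this section is isomorphic to a restriction of the rank-$2$ section $M_3[\cl(X\cup J),Y]$. We may therefore assume that $Z=Y$. Let $H$ be a hyperplane of $M_3$ containing $X$. The choice of $Y$ gives $|H|\ge|Y|/\lambda$, and Lemma~\ref{lem:growth}(i) gives $|H|>2|X|$. Hence $|H-X|>|Y|/(2\lambda)$. The sets $H-X$ are pairwise disjoint, so there are fewer than $2\lambda$ of them. This proves~\ref{claim:short}.

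Apply Theorem~\ref{thm:sections} to $M_3$ with parameters $n$, $m=m(n,\ell)$, $\ell$, and $2$. By~\ref{claim:short}, we obtain a section isomorphic to $U_{n,n}$ or to $\PG(m-1,q)$ with $q<\ell$. It is also a section of $M$, so Lemma~\ref{lem:descend} completes the proof.
\end{proof}

\section{Consequences and open cases}\label{sec:consequences}

\subsection{Excluding a gammoid}

Corollary~\ref{cor:examples}(i) follows from Theorem~\ref{thm:classes} and the next lemma. The proof imitates the usual representation of a transversal matroid by generic points on the faces of a simplex.

\begin{lemma}\label{lem:gammoid}
For each gammoid $N$, there are integers $t,\ell\ge2$ such that every $\ell$-rich matroid of rank $t$ has an $N$-minor.
\end{lemma}
\begin{proof}
We may assume that $N$ is transversal, with ground set $\{1,\dots,k\}$. So there are subsets $A_1,\dots,A_k$ of a finite set $B$ such that $J$ is independent in $N$ exactly when $(A_i:i\in J)$ has a system of distinct representatives. Let $t=|B|+2$ and $\ell=2^{t+k}$, and let $M$ be $\ell$-rich of rank $t$.

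No nonempty flat $P$ of $M$ is the union of at most $\ell$ flats properly contained in $P$. Otherwise, take a minimal such cover $F_1,\dots,F_j$. Choose $u\in F_1$ lying in no other $F_i$, and choose $v\in P-F_1$. The line $\cl(\{u,v\})$ lies in $P$ and meets each $F_i$ at most once, so it has at most $\ell$ points, a contradiction.

Label a basis of $M$ as $B\cup D$ with $|D|=2$, and let $P_i=\cl(A_i\cup D)$. By the previous paragraph, we can successively choose $x_i\in P_i$ for $i=1,\dots,k$ so that
\begin{equation}\label{eq:generic}
\text{if }S\subseteq B\cup D\cup\{x_1,\dots,x_{i-1}\}\text{ and }P_i\not\subseteq\cl(S),\text{ then }x_i\notin\cl(S).
\end{equation}
Since $r(P_i)\ge2$, the elements $x_i$ are distinct and lie outside $B\cup D$.

Suppose that $(A_i:i\in J)$ has distinct representatives $(b_i:i\in J)$. Start with the independent set $D\cup\{b_i:i\in J\}$, and replace $b_i$ by $x_i$ in increasing order of $i$. Each replacement preserves independence by~\eqref{eq:generic}. So $D\cup\{x_i:i\in J\}$ is independent. If there are no such representatives, then Hall's Theorem gives $J'\subseteq J$ with $|\bigcup_{i\in J'}A_i|<|J'|$. The set $D\cup\{x_i:i\in J'\}$ then has rank less than $|J'|+2$ and is dependent. Hence $(M/D)|\{x_1,\dots,x_k\}\cong N$.
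\end{proof}

\subsection{Infinite fields}

The next lemma is a Sylvester--Gallai theorem for Laurent series fields. Its proof is a non-archimedean analogue of the balancing arguments used over $\mathbb C$, for example in~\cite{DSW,KL}. The change of lattice is the elementary modification familiar from semistable reduction~\cite{Langton}.

\begin{lemma}\label{lem:local}
Let $K=\GF(q)(\!(x)\!)$. Every simple $K$-representable matroid of rank at least $\binom{q+2}{2}$ has a line with at most $q+1$ points.
\end{lemma}
\begin{proof}
Let $M$ be a $(q+1)$-rich matroid of rank $d\ge2$, represented by a set $E$ of $p$ vectors in $K^d$. We show that $d<\binom{q+2}{2}$.

By Lemma~\ref{lem:growth}(i), the ratio $|F|/r(F)$ is nondecreasing along any maximal chain of nonempty flats. Hence $d|A|\le p\,r(A)$ for all $A\subseteq E$. Edmonds' Covering Theorem~\cite{Edmonds} says that a matroid can be partitioned into $p$ independent sets if each set has size at most $p$ times its rank. Apply it after replacing each element of $M$ by $d$ parallel copies. This gives bases $B_1,\dots,B_p$ of $M$ that together use each element exactly $d$ times.

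Let $O=\GF(q)[[x]]$, and let $v$ be the $x$-adic valuation. A \emph{lattice} is a set $\Lambda=gO^d$ with $g\in\mathrm{GL}_d(K)$. Put $v(\Lambda)=v(\det g)$. For $e\in E$, let $w_\Lambda(e)$ be the largest integer $j$ with $e\in x^j\Lambda$. Since $x^{-w_\Lambda(e)}e\in\Lambda$, we have
\[
v(\Lambda)+\sum_{e\in B_i}w_\Lambda(e)\le v(\det B_i)\qquad(1\le i\le p).
\]
Summing over $i$ shows that the integer
\[
\Phi(\Lambda)=p\,v(\Lambda)+d\sum_{e\in E}w_\Lambda(e)
\]
is bounded above. Choose $\Lambda$ to maximize it. For $e\in E$, let $\bar e$ be the one-dimensional subspace of $\Lambda/x\Lambda\cong\GF(q)^d$ spanned by the image of $x^{-w_\Lambda(e)}e$. Say that two distinct elements $e,f$ \emph{collide} if $\bar e=\bar f$.

Suppose that $k$ elements $e$ have the same $\bar e$, spanned by the image of $u\in\Lambda-x\Lambda$. The vector $u$ belongs to an $O$-basis of $\Lambda$, so $\Lambda'=\Lambda+Ox^{-1}u$ is a lattice with $v(\Lambda')=v(\Lambda)-1$. We have $w_{\Lambda'}\ge w_\Lambda$ on $E$. The inequality is strict for these $k$ elements, because $x\Lambda'=x\Lambda+Ou$. Thus
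\[
0\ge\Phi(\Lambda')-\Phi(\Lambda)\ge dk-p,
\]
and $k\le p/d$. The proportion of pairs in $E$ that collide is therefore at most $(p/d-1)/(p-1)<1/d$.

Now let $L$ be a line of $M$, spanning the subspace $V$ of $K^d$. The $O$-module $\Lambda\cap V$ is free of rank two, so $\bar e$ takes at most $q+1$ values on $L$. Hence every $(q+2)$-element subset of $L$ contains a colliding pair. Since $|L|\ge q+2$, averaging over these subsets shows that the proportion of pairs in $L$ that collide is at least $1/\binom{q+2}{2}$. The lines partition the pairs in $E$, so $1/\binom{q+2}{2}<1/d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}\textup{(ii)}]
For $K=\GF(q)(\!(x)\!)$, combine Lemma~\ref{lem:local} with Theorem~\ref{thm:classes}. The field $\GF(p)(\!(x)\!)$ has infinite transcendence degree over $\GF(p)$, and each of its finite extensions is isomorphic to some $\GF(q)(\!(x)\!)$. So every finitely generated field of positive characteristic embeds in a field already treated. A finitely generated field of characteristic zero embeds in $\mathbb C$. In that case condition (ii) of Theorem~\ref{thm:classes} holds with $t=4$ and $\ell=2$, by Kelly's Theorem~\cite{Kelly}.
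\end{proof}

\subsection{Shortest lines, colorings, and girth}

The best constant $\ell$ in Theorem~\ref{thm:classes} can take only special values.

\begin{corollary}
Let $\cM$ be a minor-closed class with unavoidable flats and unbounded rank. Let $\ell$ be least such that every simple member of sufficiently large rank has a line with at most $\ell$ points. Then either $\ell=2$, or $q=\ell-1$ is a prime power and $\cM$ contains every projective geometry over $\GF(q)$.
\end{corollary}
\begin{proof}
The integer $\ell$ exists by Theorem~\ref{thm:classes}. If $\ell\ge3$, then $\cM$ has $q$-rich members of arbitrarily large rank, but for some $t\ge2$ it has no $(q+1)$-rich member of rank $t$. Apply Lemmas~\ref{lem:key} and~\ref{lem:growth}(ii) for each $m\ge4$.
\end{proof}

The applications in~\cite[Section~5]{Ge} extend to our setting by the same arguments.

\begin{corollary}
Let $\cM$ satisfy condition \textup{(ii)} of Theorem~\ref{thm:classes}, let $1\le d\le k$ and $c\ge1$, and let $M\in\cM$ be simple of sufficiently large rank.
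\begin{enumerate}
\item For each $c$-coloring of the rank-$d$ flats of $M$, some rank-$k$ flat has all its rank-$d$ flats of one color.
\item If $M$ has girth at least five, then $M$ has a free flat of rank $k$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:all} gives a homogeneous flat of any prescribed rank, and only the finitely many fields of order less than $\ell$ can occur. For (i), apply Ramsey's Theorem, or the projective or affine Ramsey theorem of Graham, Leeb, and Rothschild~\cite{GLR}, inside this flat. For (ii), note that projective and affine geometries of rank at least three have girth at most four.
\end{proof}

\subsection{What remains open}

Theorem~\ref{thm:classes} requires a short line in every simple minor of a given rank, whereas Conjecture~\ref{conj:wild} restricts only the lines of $M$ itself. The following case illustrates the gap. Let $q\ge\ell^2$, and suppose that a set $S$ meets every line of $\PG(d-1,q)$ in at least one and at most $\ell$ points. Then $S$ has rank at least $d-1$, and each of its planes has at least $q+1$ points. A homogeneous plane whose lines have at most $\ell$ points has at most $\ell^2$ points, so no plane of $S$ is homogeneous. The conjecture would therefore bound $d$ in terms of $\ell$ alone, and we do not know how to prove this.

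Corollary~\ref{cor:examples} also leaves two cases undecided. By Lemma~\ref{lem:random}, excluding a matroid $N$ as a minor can give unavoidable flats only if $N$ is representable over all sufficiently large finite fields. Likewise, the $K$-representable matroids can have unavoidable flats only if the finite subfields of $K$ have bounded order. We do not know whether these necessary conditions are sufficient; the first is unresolved here already for $N=M(K_4)$.

\begin{thebibliography}{99}

\bibitem{DSW}
Z.~Dvir, S.~Saraf, and A.~Wigderson, Improved rank bounds for design matrices and a new proof of Kelly's theorem, \emph{Forum Math. Sigma} \textbf{2} (2014), e4.

\bibitem{Edmonds}
J.~Edmonds, Minimum partition of a matroid into independent subsets, \emph{J. Res. Nat. Bur. Standards Sect. B} \textbf{69B} (1965), 67--72.

\bibitem{Ge}
W.~Ge, Unavoidable flats in matroids excluding a uniform minor, arXiv:2610.41096.

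\bibitem{GKcomplex}
J.~Geelen and M.~E. Kroeker, A Sylvester--Gallai-type theorem for complex-representable matroids, arXiv:2212.03307.

\bibitem{GKprime}
J.~Geelen and M.~E. Kroeker, Unavoidable flats in matroids representable over prime fields, arXiv:2309.15185.

\bibitem{GKN}
J.~Geelen, M.~E. Kroeker, and P.~Nelson, Unavoidable flats in $\GF(q)$-representable matroids, arXiv:2610.22135.

\bibitem{GN17}
J.~Geelen and P.~Nelson, The structure of matroids with a spanning clique or projective geometry, \emph{J. Combin. Theory Ser. B} \textbf{127} (2017), 65--81.

\bibitem{GLR}
R.~L. Graham, K.~Leeb, and B.~L. Rothschild, Ramsey's theorem for a class of categories, \emph{Adv. Math.} \textbf{8} (1972), 417--433.

\bibitem{Kelly}
L.~M. Kelly, A resolution of the Sylvester--Gallai problem of J.-P. Serre, \emph{Discrete Comput. Geom.} \textbf{1} (1986), 101--104.

\bibitem{KL}
M.~E. Kroeker and B.~Lund, Ordinary lines, point degrees, and matroid density, arXiv:2610.21415.

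\bibitem{Langton}
S.~G. Langton, Valuative criteria for families of vector bundles on algebraic varieties, \emph{Ann. of Math.} \textbf{101} (1975), 88--110.

\bibitem{N15}
P.~Nelson, Projective geometries in exponentially dense matroids. II, arXiv:1306.0244.

\bibitem{NN}
P.~Nelson and S.~Norin, The smallest matroids with no large independent flat, arXiv:1909.02045.

\bibitem{Oxley}
J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, New York, 2011.

\end{thebibliography}
\end{document}
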